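\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Ranexp}{\R_{\mathrm{an},\exp}}
\newcommand{\Tan}{T_{\mathrm{an}}}
\newcommand{\Rstar}{{}^{*}\R}
\newcommand{\hahn}[2][\R]{#1(\!(X^{#2})\!)}
\DeclareMathOperator{\Ei}{Ei}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Re}{\operatorname{Re}}
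\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[O-minimal solutions that are not sharply o-minimal]
{O-minimal Solutions of Algebraic Differential Equations Need Not Be Sharply O-minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit solutions of algebraic differential equations which are o-minimal, but whose graphs meet suitable algebraic curves of degree $d$ in a tower of exponentials in $d$ many points.
They are therefore not definable in any sharply o-minimal structure.
The examples come from the exponential integral, and their o-minimality follows from a valuation inequality for Euler's divergent series.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Sharp o-minimality, introduced by Binyamini and Novikov~\cite{BN} and developed with Zak~\cite{BNZcells}, asks that the number of connected components of a definable set be bounded by a polynomial in its degree.
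Under this hypothesis Binyamini, Carmon, and Novikov~\cite{BCN} construct covers by complex cells of polynomial size.
These lead to polynomial parameterization theorems and to polylogarithmic bounds for rational points~\cite{Carmon,BCNexp}.

Which o-minimal structures are sharp?
The structure $\Ran$ is not, because it contains lacunary series~\cite[Section~1.4.2]{BNZcells}, but such series do not satisfy algebraic differential equations.
The principal structures known or expected to be sharp are generated by functions that do.
Sharpness is known for restricted Pfaffian functions and for the real exponential~\cite{BNZcells,BCNexp}, and it is conjectured in~\cite{BN,BinLN} for Noetherian and log-Noetherian functions and their Pfaffian extensions.
It is natural to ask whether this reflects a general principle: does an algebraic differential equation always turn o-minimal finiteness into a polynomial bound?

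We show that it does not, even for a classical special function.
Let $\Ei$ be the branch of the exponential integral on the upper half-plane that is real on the positive axis.
Write $\exp_k$ and $\log_k$ for the $k$-fold iterates of $\exp$ and $\log$.

\begin{maintheorem}[Failure of sharpness]\label{thm:A}
For $k\geq1$ and $t\geq\exp_k(1)$, put
\begin{equation}\label{eq:fk}
 z_k(t)=\log t\cdot\log_k t+it,\qquad
 f_k(t)=\Re\bigl(e^{-z_k(t)}\Ei(z_k(t))\bigr).
\end{equation}
\begin{enumerate}
\item Each $f_k$ satisfies an algebraic differential equation with integer coefficients.
\item The structure $(\Ranexp,f_1,f_2,\dots)$ is o-minimal.
\item For every $k$ and all large $d$, there is a real polynomial $p$ of degree at most $d$ such that $f_k-p$ has at least $\exp_k(d/7)$ isolated zeros.
\end{enumerate}
In particular, no $f_k$ is definable in a sharply o-minimal structure.
\end{maintheorem}

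For $k=1$, the graph of $f_1$ is a projection of a half-trajectory of the polynomial vector field
\begin{equation}
 \dot t=t(\ell^4+t^2),\quad \dot\ell=\ell^4+t^2,\quad
 \dot y=(2\ell+it)\bigl(\ell^2-it-(\ell^4+t^2)y\bigr)
\end{equation}
on $\R^2\times\C=\R^4$.
This trajectory is o-minimal, and its numbers of isolated intersections with hypersurfaces of degree $d$ grow at least exponentially in~$d$.
The polynomial form of the Yomdin--Gromov lemma also fails: after the substitution $t\mapsto1/t$, the graph of $f_k$ needs at least $\exp_k(r/25)$ charts of class $C^r$ (Proposition~\ref{prop:charts}).

The substance of Theorem~\ref{thm:A} is part~(2).
The function $e^{-z}\Ei(z)$ solves Euler's equation
\begin{equation}\label{eq:euler}
 H'(z)+H(z)=1/z.
\end{equation}
On the upper half-plane, the solutions of this equation are
\begin{equation}\label{eq:solutions}
 H(z)=E(z)+ce^{-z},\qquad E(z)=\int_0^\infty\frac{e^{-u}}{z-u}\,du,\qquad c\in\C.
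\end{equation}
Call a set $\Omega\subset\{\Im z\geq1\}$ \emph{admissible} if it is definable in $\Ranexp$ and
\begin{equation}\label{eq:admissible}
 \Im z\to+\infty
 \quad\text{and}\quad
 \frac{\Re z}{\log|z|}\to+\infty
 \qquad\text{as }z\to\infty\text{ in }\Omega.
\end{equation}

\begin{maintheorem}[O-minimality threshold]\label{thm:B}
Fix a solution $H$ of~\eqref{eq:euler}.
The expansion of $\Ranexp$ by the restrictions of $H$ to all admissible sets is o-minimal.

Suppose that $H\neq E$, and that a set $\Omega\subset\{\Im z\geq1\}$, definable in $\Ranexp$, satisfies the first condition in~\eqref{eq:admissible} but not the second.
Then $H|_\Omega$ is not definable in any o-minimal expansion of the real field.
\end{maintheorem}

The mechanism is as follows.
On an admissible set, the oscillating term $ce^{-z}$ is smaller than every term of the divergent expansion of $E$, and no single formula can isolate it.
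On the curves $z_k$, however, it is only barely smaller than the powers of~$z$.
An approximation of degree $d$ then exposes it over a very long interval.

The idea of hiding an oscillation behind a divergent series is taken from Rolin, Sanz, and Sch\"afke~\cite{RSS}, whose work is the closest predecessor of Theorem~\ref{thm:B}.
They treat analytic systems, where the hidden terms are exponentially small in a power of the variable.
The slow decay needed here puts logarithms into the coefficients.
The o-minimality of Borel sums such as $E$, along nonsingular directions, is due to van den Dries and Speissegger~\cite{DS}.
Our proof combines Ax's argument with differential forms~\cite{Ax}, Wilkie's use of the valuation inequality~\cite{Wilkie96}, and the valuation theory of~\cite{DMM}.
Following Chernikov, Kaplan, and Padgett~\cite{CKP}, we conclude by a criterion of Lion.

These results limit the scope of sharp o-minimality, but they do not settle the conjectures of~\cite{BN,BinLN}.
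Nor do they contradict polylogarithmic point counting, since the intersection points we produce have no reason to be algebraic.
We do not determine whether $H$ is sharply o-minimal on the smaller regions where $\Re z\geq|z|^{\varepsilon}$.

Section~\ref{sec:prelim} collects the tools, outlines the argument and proves the valuation inequality.
Section~\ref{sec:proofs} deduces Theorems~\ref{thm:A} and~\ref{thm:B}.
Smooth parameterizations are treated in Appendix~\ref{sec:charts}.

\begin{remark}[Conventions]
Definability always allows real parameters.
Complex-valued objects are identified with their real and imaginary parts.
In statements about $f_k$, the meaning of ``large'' may depend on~$k$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{O-minimal and sharply o-minimal structures}

A sharply o-minimal structure carries a filtration $\mathcal S_{F,D}$ of its definable sets by format and degree; see~\cite[Section~2.1]{BCN}.
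We need one consequence of the axioms.

\begin{lemma}\label{lem:sharp}
Let $f$ be a function of one variable, definable in a sharply o-minimal structure.
There is a polynomial $P$ such that, for every $p\in\R[t]$ of degree at most $d$, the set $\{f=p\}$ has at most $P(d)$ connected components.
\end{lemma}

\begin{proof}
Let the graph of $f$ lie in $\mathcal S_{F,D}$, and let $d\geq1$.
Its intersection with $\{y=p(t)\}$ lies in $\mathcal S_{F,D+d}$, and so does the projection of this intersection to the $t$-axis.
The number of components of a subset of $\R$ of format $F$ is polynomially bounded in its degree.
\end{proof}

A zero of a smooth map is \emph{regular} if the differential there is surjective.
The following criterion rests on Wilkie's theorem of the complement~\cite{Wilkie99}.

\begin{theorem}[{Lion~\cite{Lion}; see also~\cite[Section~7]{CKP}}]\label{thm:lion}
For each $n$, let $\mathcal F_n$ be an $\R$-algebra of real analytic functions on $\R^n$ containing the affine functions.
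Suppose that these algebras are closed under partial derivatives, reciprocals of nowhere vanishing functions, and precomposition with affine maps.
If every map $\R^n\to\R^n$ with components in $\mathcal F_n$ has finitely many regular zeros, then the expansion of the real field by $\bigcup_n\mathcal F_n$ is o-minimal.
\end{theorem}

\subsection{Euler's equation}

Expanding $1/(z-u)$ in~\eqref{eq:solutions} as a finite geometric series with remainder gives
\begin{equation}\label{eq:expansion}
 \Bigl|E(z)-\sum_{n<N}\frac{n!}{z^{n+1}}\Bigr|\leq\frac{N!}{|z|^N\Im z},
 \qquad \Im z>0,\quad N\geq0.
\end{equation}
The series $\widehat E(z)=\sum_{n\geq0}n!\,z^{-n-1}$ solves~\eqref{eq:euler} formally.
The boundary value of $E$ at $x>0$ has imaginary part $-\pi e^{-x}$, and its real part is the principal value $e^{-x}\Ei(x)$.
Hence
\begin{equation}\label{eq:Ei}
 e^{-z}\Ei(z)=E(z)+\pi i\,e^{-z}.
\end{equation}

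Values of a solution $H$ at two points of the upper half-plane are related by
\begin{equation}\label{eq:shift}
 e^{w}H(\zeta+w)=H(\zeta)+J(\zeta,w),\qquad
 J(\zeta,w)=\int_0^w\frac{e^u\,du}{\zeta+u}.
\end{equation}
The function $J$ is holomorphic in the variables $(1/\zeta,w)$ wherever $|w/\zeta|<1$, including at $1/\zeta=0$.
Its restriction to $\{|w|<B,\ |\zeta|>2B\}$ is thus definable in $\Ran$ for every $B>0$.

Put
\begin{equation}
 \omega(z,y)=dy+(y-1/z)\,dz.
\end{equation}
Integration by parts gives $\partial_\zeta J=e^w/(\zeta+w)-1/\zeta-J$, and substitution yields
\begin{equation}\label{eq:shiftform}
 \omega\bigl(\zeta,\ e^wy-J(\zeta,w)\bigr)=e^w\,\omega(\zeta+w,\,y).
\end{equation}

\subsection{The valuation inequality}

Let $\Tan$ be the theory of $\Ran$.
By a \emph{model} we mean a model of $\Tan$; each contains~$\R$.
An element is \emph{finite} if its absolute value is bounded by an integer, and \emph{infinite} otherwise.
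We write $v$ for the valuation whose ring consists of the finite elements, and $v(K)$ for the value group of a field~$K$.
For a model $K$, the residue field is $\R$ and $v(K)$ is a $\Q$-vector space.
We extend $v$ to $K[i]$ by $v(z)=v(|z|)$.

The submodel generated by $M$ and $a$ is denoted $M\langle a\rangle$.
By o-minimality, it is determined over $M$ by the cut of~$a$.
The rank $\rk(K/M)$ is the size of a basis of $K$ over $M$ for definable closure.
It is additive in towers, and we put $\rk K=\rk(K/\R)$.

\begin{fact}[{\cite[Sections~2--4]{DMM}}]\label{fact:DMM}
\leavevmode
\begin{enumerate}
\item A real closed subfield of a model, containing $\R$ and closed under the restricted analytic functions, is an elementary submodel.
\item The group $v(M\langle a\rangle)$ is the divisible hull of $v(M(a))$.
In particular, $\dim_\Q v(K)\leq\rk K$.
\item For a divisible ordered abelian group $\Gamma$, the Hahn field $\hahn{\Gamma}$ is a model, with analytic functions evaluated by their Taylor series.
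\item In an elementary extension of $\Ranexp$, the definable closure of a set is the smallest $\Tan$-submodel that contains it and is closed under $\exp$ and $\log$.
\end{enumerate}
\end{fact}

We also use that a germ at $+\infty$ definable in $\Ran$ is a convergent Puiseux series~\cite{vdD}.
That is, it is a meromorphic germ at $0$ in $\sigma=\tau^{-1/m}$, for some~$m$.

\begin{definition}
An \emph{Euler pair} in a model $K$ is a pair $(z,y)\in K[i]^2$ such that $z$ is infinite and
\begin{equation}\label{eq:pair}
 z^N\Bigl(y-\sum_{n<N}\frac{n!}{z^{n+1}}\Bigr)\quad\text{is finite for every }N\in\N.
\end{equation}
Euler pairs $(z_1,y_1),\dots,(z_s,y_s)$ are \emph{separated} if the difference of any two entries of the list $z_1,\dots,z_s,\bar z_1,\dots,\bar z_s$ is infinite.
\end{definition}

\begin{theorem}[Valuation inequality for Euler pairs]\label{thm:valuation}
If a model $K$ of finite rank contains $s$ separated Euler pairs, then
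\begin{equation}
 \rk K\geq 2s+\dim_\Q v(K).
\end{equation}
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm:B}}

By Theorem~\ref{thm:lion}, it suffices to show that a square system built from $H$ and from functions definable in $\Ranexp$ has no nonstandard regular zero in an ultrapower $\Rstar$.
At such a zero, group the infinite arguments of $H$ into classes at finite mutual distance.
If there are $s$ classes, their representatives give $s$ separated Euler pairs.

In Step~1 we deduce from Theorem~\ref{thm:valuation} that the zero and these pairs cannot be defined in $\Ranexp$ from fewer than $2s+1$ elements.
In Step~2 we use regularity to define them from $2s$ elements.
The constant $c$ plays no role in either step, because condition~\eqref{eq:pair} does not see it.

\subsection{Proof of the valuation inequality}

We split the value group into archimedean layers and prove the inequality in each layer.
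There, Euler pairs become exact formal solutions of~\eqref{eq:euler}.
A failure of the inequality will produce a definable solution of an equation that has none.

\subsubsection{Splitting into layers}

For a convex subgroup $\Delta$ of the value group, $\gamma>\Delta$ means that $\gamma$ exceeds all elements of $\Delta$, and likewise for $\gamma<\Delta$.
The next lemma adapts constructions from~\cite[Section~3]{DMM} and~\cite{DL}.

\begin{lemma}\label{lem:layers}
Let $K$ be a model of finite rank, and let $0=\Gamma_0\subsetneq\dots\subsetneq\Gamma_m=\Gamma$ be all the convex subgroups of $\Gamma=v(K)$.
There are submodels $\R=K_0\subset\dots\subset K_m=K$, and an embedding of models $K\subset\hahn{\Gamma}$ preserving $v$, with the following properties for each~$\nu$.
\begin{enumerate}
\item $v(K_\nu)=\Gamma_\nu$ and $K_\nu=K\cap\hahn{\Gamma_\nu}$.
\item For $a\in K$, either $v(a)<\Gamma_\nu$, or $v(a-b)>\Gamma_\nu$ for some $b\in K_\nu$.
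\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is real closed and $a\notin M$, every nonzero polynomial in $a$ over $M$ is a product of a constant, factors $a-b$, and factors $(a-b)^2+b'^2$.
The last have value $2\min(v(a-b),v(b'))$.
By Fact~\ref{fact:DMM}(2), the space $v(M\langle a\rangle)$ is therefore spanned by $v(M)$ and the values $v(a-b)$, $b\in M$.

Choose inductively $K_\nu\supset K_{\nu-1}$ maximal among the submodels with value group inside $\Gamma_\nu$.
If $a\notin K_\nu$, maximality and the preceding remark give $b\in K_\nu$ with $v(a-b)\notin\Gamma_\nu$.
This proves~(2).
Applying~(2) to an element of any given value in $\Gamma_\nu$ shows that $v(K_\nu)=\Gamma_\nu$.

We build the embedding one generator at a time, sending $K_\nu$ into $\hahn{\Gamma_\nu}$.
Suppose that $M\subset K_\nu$ has been embedded, identify it with its image, and let $a\in K_\nu\setminus M$.
It is enough to find $a'\in\hahn{\Gamma_\nu}$ such that $a'-b$ and $a-b$ have the same sign and value for all $b\in M$.
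Indeed, $a\mapsto a'$ then extends to an embedding of $M\langle a\rangle$, which preserves $v$ by the first paragraph.

If $v(a-b)\notin v(M)$ for some $b$, replace $a$ by $|a-b|$ and take $a'=X^{v(a)}$.
Otherwise, since the residue field is $\R$, for each $b\in M$ there is $b'\in M$ with $v(a-b')>v(a-b)$.
The balls $\{x:v(x-b)\geq v(a-b)\}$ in $\hahn{\Gamma_\nu}$ are nested, so by spherical completeness they have a common point~$a'$.
Both $a-b$ and $a'-b$ have the sign and value of $b'-b$, as required.

Finally, let $a\in K\cap\hahn{\Gamma_\nu}$ and take $b$ as in~(2).
Then $a-b$ is supported in $\Gamma_\nu$ and has value above $\Gamma_\nu$, so $a=b$.
\end{proof}

\subsubsection{Equations without definable solutions}

The divergence of $\widehat E$ enters only through the following lemma.

\begin{lemma}\label{lem:nosolution}
Let $M$ be a model and let $\kappa_j,w_j\in M[i]$ for $1\leq j\leq n$.
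Assume that $\kappa_1=1$ and that $w_j-w_l$ is infinite for $j\neq l$.
Then there are no $M$-definable $C^1$ functions $z(\tau),u(\tau)$, defined for large $\tau\in M$ with values in $M[i]$, such that $|z(\tau)|\to\infty$ and
\begin{equation}\label{eq:combined}
 u'+\bigl(u-g(z)\bigr)z'=0,\qquad g(z)=\sum_{j=1}^n\frac{\kappa_j}{z+w_j}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such functions exist.
They belong to a family definable in $\Ran$.
Let $S\subset\C^{2n}$ be the set of tuples $(\kappa,w)$ with $\kappa_1=1$ for which some member of this family has the stated properties.
The set $S$ is definable, and $S(M)$ contains the given tuple.
By transfer, $S$ has points at which all $|w_j-w_l|$, $j\neq l$, are arbitrarily large.

Take a point of $S$ and corresponding functions $z,u$.
They are meromorphic germs at $0$ in some $\sigma=\tau^{-1/m}$, and $z$ has a pole.
On a punctured disc, \eqref{eq:combined} reads $d(e^zu)=e^zg(z)\,dz$.
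The image under $z$ of a small circle winds the same nonzero number of times around each $-w_j$.
Integrating over this circle, we obtain
\begin{equation}\label{eq:residues}
 \sum_{j=1}^n\kappa_je^{-w_j}=0\qquad\text{on }S.
\end{equation}

For $n=1$ this is absurd.
For $n>1$, choose a definable curve in $S$ along which all $|w_j-w_l|$ tend to infinity.
After a ramification, its coordinates are meromorphic germs at $0$ and each $w_j-w_l$ has a pole.
By~\eqref{eq:residues}, the functions $e^{-w_j}$ are linearly dependent over the meromorphic germs.
Take a shortest relation and divide by one of its terms.
It becomes $1+\sum_j m_je^{h_j}=0$, with $m_j\neq0$ meromorphic and each $h_j$ having a pole.
Differentiating gives a shorter relation, so $h_j'=-m_j'/m_j$ for each~$j$.
The left side has a pole of order at least two and the right side has at most a simple pole, a contradiction.
\end{proof}

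\subsubsection{The inequality in one layer}

\begin{proof}[Proof of Theorem~\ref{thm:valuation}]
Apply Lemma~\ref{lem:layers} and fix $\nu\geq1$.
Put
\[
 L=K_\nu,\quad M=K_{\nu-1},\quad \Delta=\Gamma_\nu,\quad \Delta'=\Gamma_{\nu-1},\quad
 \rho=\dim_\Q\Delta/\Delta'.
\]
Let $s_\nu$ be the number of given pairs with $v(z_j)\in\Delta\setminus\Delta'$.
Each pair is counted for exactly one~$\nu$.
By additivity of rank, it suffices to prove
\begin{equation}\label{eq:layer}
 r:=\rk(L/M)\geq 2s_\nu+\rho.
\end{equation}

\emph{Exact solutions.}
List these $s_\nu$ pairs together with their complex conjugates as $(z_j,y_j)$, $1\leq j\leq2s_\nu$.
By Lemma~\ref{lem:layers}(2), we can move them into $L[i]$ by changing their coordinates by elements of value above~$\Delta$.
This preserves~\eqref{eq:pair}, and the differences $z_j-z_l$ remain infinite.
The positive multiples of $v(1/z_j)$ are cofinal in~$\Delta$.
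Hence~\eqref{eq:pair} now says that
\begin{equation}\label{eq:exact}
 y_j=\widehat E(z_j)\qquad\text{in }\hahn[\C]{\Delta}.
\end{equation}

\emph{Differentials.}
Choose a basis $b=(b_1,\dots,b_r)$ of $L$ over~$M$.
Every $a\in L$ equals $A(b)$ for an $M$-definable function $A$ that is $C^2$ on an $M$-definable open set containing~$b$.
Two such functions agree near $b$, so $\partial_la=(\partial_lA)(b)$ is well defined.
The $\partial_l$ are commuting derivations of $L$ which vanish on $M$ and obey the chain rule for definable functions.
We put $da=\sum_l\partial_la\,db_l$, extend $d$ to $L[i]$, and use the usual exterior calculus in the symbols $db_1,\dots,db_r$.

For each $\Q$-linear map $\lambda:\Delta\to\R$ vanishing on $\Delta'$, define a derivation of $\hahn[\C]{\Delta}$ by
\[
 D_\lambda\sum_\gamma a_\gamma X^\gamma=\sum_\gamma\lambda(\gamma)a_\gamma X^\gamma.
\]
It vanishes on $M$, satisfies $v(D_\lambda a)\geq v(a)$, and obeys the chain rule for power series evaluated at infinitesimals.
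Consider the set of $a\in L$ with $D_\lambda a=\sum_l\partial_la\,D_\lambda b_l$.
It is a real closed subfield containing $M$ and $b$, and it is closed under restricted analytic functions.
By Fact~\ref{fact:DMM}(1), it is all of~$L$.
Thus $D_\lambda$ defines a linear functional, sending $da$ to $D_\lambda a$, on the $r$-dimensional space
\[
 V=\bigoplus_{l=1}^r\hahn[\C]{\Delta}\,db_l.
\]
These functionals span a space of dimension~$\rho$.
To see this, choose $\rho$ elements $a\in L$ whose values form a basis of $\Delta/\Delta'$, and note that $D_\lambda a/a$ is infinitely close to $\lambda(v(a))$.

Let $\omega_j=\omega(z_j,y_j)$.
By~\eqref{eq:exact}, each $D_\lambda$ annihilates each~$\omega_j$.
So~\eqref{eq:layer} will follow once we show that the $2s_\nu$ forms $\omega_j$ are linearly independent over $L[i]$, and hence in~$V$.

\emph{A minimal relation.}
Suppose that they are dependent.
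After renumbering, take a shortest relation
\begin{equation}\label{eq:relation}
 \sum_{j=1}^na_j\omega_j=0,\qquad a_j\in L[i]^\times,\quad a_1=1.
\end{equation}
We have $d\omega_j=-dz_j\wedge\omega_j$.
Apply $d$ to~\eqref{eq:relation} and add the product of $dz_1$ with~\eqref{eq:relation}.
This gives
\[
 \sum_{j=2}^n\bigl(da_j-a_j\,d(z_j-z_1)\bigr)\wedge\omega_j=0.
\]
Contract with $D_\lambda$.
Since $\omega_2,\dots,\omega_n$ are independent and annihilated by $D_\lambda$, we find
\begin{equation}\label{eq:logder}
 D_\lambda(z_j-z_1)=D_\lambda a_j/a_j\qquad\text{for all }\lambda\text{ and }j\leq n.
\end{equation}

The right side is finite.
If $v(z_j-z_1)<\Delta'$, then the left side is infinite for any $\lambda$ that does not vanish at $v(z_j-z_1)$.
So this does not occur, and Lemma~\ref{lem:layers}(2) gives
\[
 z_j=z_1+w_j+\varepsilon_j,\qquad w_j\in M[i],\quad v(\varepsilon_j)>\Delta',
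\]
with $w_1=\varepsilon_1=0$.
The differences $w_j-w_l$ are infinite.
By~\eqref{eq:logder}, the element $\kappa_j=a_je^{-\varepsilon_j}$ of $L[i]$ is annihilated by every~$D_\lambda$.
It is thus supported in $\Delta'$, and Lemma~\ref{lem:layers}(1) gives $\kappa_j\in M[i]$.

Put
\[
 u=\sum_{j=1}^n\kappa_j\bigl(e^{\varepsilon_j}y_j-J(z_1+w_j,\varepsilon_j)\bigr).
\]
This lies in $L[i]$, because $1/(z_1+w_j)$ and $\varepsilon_j$ are infinitesimal.
By~\eqref{eq:shiftform}, the relation~\eqref{eq:relation} becomes
\begin{equation}\label{eq:final}
 du+\bigl(u-g(z_1)\bigr)dz_1=0,\qquad g(z)=\sum_{j=1}^n\frac{\kappa_j}{z+w_j}.
\end{equation}

Write $z_1=Z(b)$ and $u=U(b)$ with $Z,U$ definable over~$M$.
Since $b$ is independent over $M$, there is an $M$-definable open set $W$ containing $b$ on which $Z,U$ are $C^1$ and satisfy $dU+(U-g(Z))\,dZ=0$.
As $|z_1|$ exceeds every element of $M$, the function $Z$ is unbounded on $W(M)$.
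Definable choice gives an $M$-definable curve $\gamma$ in $W(M)$ with $|Z(\gamma(\tau))|>\tau$, and $\gamma$ is $C^1$ for large~$\tau$.
The functions $Z\circ\gamma$ and $U\circ\gamma$ contradict Lemma~\ref{lem:nosolution}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

Fix a solution $H=E+ce^{-z}$ and a nonprincipal ultrapower $\Rstar=\R^{\N}/\mathcal U$.
All real sets and functions extend to $\Rstar$ by transfer.

\subsection{Step 1: adding the exponential}

The following deduction uses an argument of Wilkie~\cite{Wilkie96}.

\begin{proposition}\label{prop:exp}
Let $M\neq\R$ be the definable closure of $r$ elements of $\Rstar$, in the sense of $\Ranexp$.
If $M$ contains $s$ separated Euler pairs, then $r\geq2s+1$.
\end{proposition}

\begin{proof}
Let $K_0\neq\R$ be the $\Tan$-submodel generated by the $r$ elements.
By Fact~\ref{fact:DMM}(4), the pairs lie in the last term $K=K_q$ of a finite tower
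\[
 K_l=K_{l-1}\langle u_l,e^{u_l}\rangle,\qquad 1\leq l\leq q,
\]
in which exactly one of $u_l,e^{u_l}$ belongs to $K_{l-1}$.
Hence $\rk K\leq r+q$.
By Theorem~\ref{thm:valuation}, it suffices to prove that $\dim_\Q v(K)\geq q+1$.

No combination $w=n_1u_1+\dots+n_lu_l$ with integers $n_j$ and $n_l\neq0$ is finite.
Indeed, a finite $w$ belongs to $K_{l-1}$ if and only if $e^w$ does, and the same equivalence would then hold for $u_l$ and~$e^{u_l}$.
So the $\Q$-span $\Lambda$ of the $u_l$ has dimension $q$, its nonzero elements are infinite, and the linear map
\[
 \Lambda\to v(K),\qquad u\mapsto v(e^u),
\]
is injective.

Suppose that it is surjective.
Then $\Lambda\neq0$, since $K\neq\R$.
Elements with distinct values are linearly independent, so we may choose a nonzero $u\in\Lambda$ with $v(u)$ maximal.
There is $u'\in\Lambda$ with $v(e^{u'})=v(u)$, which means that $u'-\log|u|$ is finite.
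Then $u'$ is infinite and $u'/u$ is infinitesimal, contrary to the choice of~$u$.
\end{proof}

\subsection{Step 2: finiteness of regular zeros}

In this subsection, ``definable'' refers to $\Ranexp$.
Let $\mathcal P_n$ be the algebra generated by the definable analytic functions on $\R^n$ and by the real and imaginary parts of the functions $H\circ Z$.
Here $Z$ runs over the definable real analytic maps $\R^n\to\C$ with admissible image.

\begin{proposition}\label{prop:zeros}
A map $F:\R^n\to\R^n$ with components in $\mathcal P_n$ has finitely many regular zeros.
\end{proposition}

\begin{proof}
Otherwise, by transfer, $F$ has a regular zero $\xi\in\Rstar^n\setminus\R^n$.
Let $Z_1,\dots,Z_m$ be the maps occurring in $F$, and put $z_j=Z_j(\xi)$ and $y_j=H(z_j)$.
Renumber so that $z_1,\dots,z_s$ are infinite with infinite mutual differences, while each remaining $z_j$ is either finite or at finite distance from some $z_{l(j)}$ with $l(j)\leq s$.
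We allow $s=0$.

For $j\leq s$, admissibility shows that $\Im z_j$ is positive and infinite, and that $|e^{-z_j}|\leq|z_j|^{-N}$ for every $N\in\N$.
By~\eqref{eq:expansion}, the pairs $(z_j,y_j)$, $j\leq s$, are separated Euler pairs.

Choose a real number $B$ so that the following conditions hold at~$\xi$.
For $j>s$ with $z_j$ finite, we require $|Z_j|<B$.
For the other $j>s$, we require $|Z_j-Z_{l(j)}|<B$ and $|Z_{l(j)}|>2B$.
These conditions describe a definable open set $W\subset\R^n$.

In the first case, $H\circ Z_j$ is definable on $W$, since $Z_j(W)$ lies in a compact subset of the upper half-plane.
In the second, \eqref{eq:shift} expresses $H(Z_j(x))$ as a definable analytic function of $x\in W$ and $H(Z_{l(j)}(x))$.
So there is a definable analytic map $G:W\times\C^s\to\R^n$ with
\[
 F(x)=G\bigl(x,H(Z_1(x)),\dots,H(Z_s(x))\bigr),\qquad x\in W.
\]

By the chain rule, $\eta=(\xi,y_1,\dots,y_s)$ is a regular zero of~$G$.
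The regular zeros of $G$ form a definable manifold of dimension $(n+2s)-n=2s$.
Hence the definable closure of $\eta$ is generated by at most $2s$ elements.
It differs from $\R$ because it contains the coordinates of $\xi$, and it contains our $s$ separated Euler pairs.
This contradicts Proposition~\ref{prop:exp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

The algebras $\mathcal P_n$ are closed under precomposition with affine maps.
They are also closed under partial derivatives, since
\[
 \partial_l(H\circ Z)=(1/Z-H\circ Z)\,\partial_lZ.
\]
Let $\mathcal F_n$ consist of the quotients $P/Q$ with $P,Q\in\mathcal P_n$ and $Q$ nowhere zero.
These algebras have all the closure properties in Theorem~\ref{thm:lion}.
Clearing denominators does not change the regular zeros of a map.
By Proposition~\ref{prop:zeros}, the structure generated by the $\mathcal F_n$ is therefore o-minimal.

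This structure contains $\exp$.
It also contains every restricted analytic function $h$: substituting $x_l/\sqrt{1+x_l^2}$ for the variables of $h$ gives an element of $\mathcal P_n$, from which $h$ is recovered by continuity.
Finally, $\Ranexp$ has analytic cell decomposition~\cite[Section~8]{DM}.
So an admissible set is a finite union of images of definable analytic maps $\R^2\to\C$, and the restriction of $H$ to it is definable.
This proves the first assertion.

For the second, suppose that $c\neq0$ and that $H|_\Omega$ is definable in an o-minimal structure.
For some $N\in\N$, the set $\{z\in\Omega:\Re z\leq N\log|z|\}$ is unbounded.
Put
\[
 R(z)=H(z)-\sum_{n<N}n!\,z^{-n-1},\qquad
 \Omega'=\{z\in\Omega:|z^NR(z)|\geq|c|/2\}.
\]
The set $\Omega'$ is definable in the same structure.
By~\eqref{eq:expansion} and the first condition in~\eqref{eq:admissible},
\[
 z^NR(z)=cz^Ne^{-z}+o(1)\qquad\text{as }z\to\infty\text{ in }\Omega.
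\]
Hence $\Omega'$ is unbounded, and $R(z)=ce^{-z}(1+o(1))$ on it.
Choose a definable curve tending to infinity in~$\Omega'$.
Along it $\Im z\to\infty$, so $\Re R$ changes sign infinitely often.
This contradicts o-minimality.
\qed

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

Take $H(z)=e^{-z}\Ei(z)$ and write $\varphi(t)=\log t\cdot\log_kt$.
By~\eqref{eq:euler}, the field generated over $\Q$ by
\[
 t,\ \log t,\ \dots,\ \log_kt,\ \Re H(z_k(t)),\ \Im H(z_k(t))
\]
is closed under differentiation.
It has finite transcendence degree, which gives~(1).
The image of each $z_k$ is admissible, so~(2) follows from Theorem~\ref{thm:B}.

To prove~(3), note that by~\eqref{eq:Ei},
\begin{equation}\label{eq:split}
 f_k(t)=\Re E(\varphi(t)+it)+\pi e^{-\varphi(t)}\sin t.
\end{equation}
Let $d$ be large and put
\begin{equation}\label{eq:T}
 T=\exp_k(d/3),\qquad I=[T,T+\sqrt T\,].
\end{equation}
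On the complex disc $|t-T|\leq T/2$, the function $\varphi$ is holomorphic and $|\varphi|\leq T/4$.
There $\Im(\varphi(t)+it)\geq T/4$, so $|E(\varphi(t)+it)|\leq1$ by~\eqref{eq:expansion} with $N=0$.
By Cauchy's estimates, the $j$-th Taylor coefficient of this function at $T$ has modulus at most $(2/T)^j$.

Let $p$ be obtained from its Taylor polynomial of degree $d$ by taking real parts of the coefficients.
For $t\in I$,
\[
 |\Re E(\varphi(t)+it)-p(t)|\leq\sum_{j>d}\Bigl(\frac2{\sqrt T}\Bigr)^j
 \leq\Bigl(\frac2{\sqrt T}\Bigr)^d\leq\frac1{10}\,T^{-d/3}.
\]
On the other hand, $\varphi(t)\leq\varphi(T)+1$ on $I$, so
\[
 \pi e^{-\varphi(t)}\geq\frac{\pi}{e}\,T^{-d/3}\geq\frac{11}{10}\,T^{-d/3}.
\]
Together with~\eqref{eq:split}, these bounds give
\begin{equation}\label{eq:alternation}
 \bigl(f_k(t)-p(t)\bigr)\sin t\geq T^{-d/3}
 \qquad\text{for }t\in I\cap(\pi/2+\pi\Z).
\end{equation}
So the analytic function $f_k-p$ changes sign at least $\sqrt T/\pi-2$ times.
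For large $d$ we have $\sqrt T\geq\exp_k(d/6)$, and this number exceeds $\exp_k(d/7)$.
This proves~(3), and the last assertion follows from Lemma~\ref{lem:sharp}.
\qed

\appendix
\section{Smooth parameterizations}\label{sec:charts}

Consider the bounded plane curve
\[
 Y_k=\{(1/t,f_k(t)):t\geq\exp_k(1)\}.
\]
A \emph{$C^r$-chart} of $Y_k$ is a $C^r$ map $\psi:(0,1)\to Y_k$ with $|\psi^{(j)}|\leq j!$ for $1\leq j\leq r$.
By Theorem~\ref{thm:A}(2) and the o-minimal Yomdin--Gromov lemma~\cite{PW}, finitely many $C^r$-charts cover $Y_k$.
In an analytically generated sharply o-minimal structure, the number of charts needed is polynomial in~$r$~\cite{Carmon}.

\begin{proposition}\label{prop:charts}
For large $r$, every cover of $Y_k$ by $C^r$-charts has at least $\exp_k(r/25)$ members.
\end{proposition}

\begin{proof}
Put $d=\lfloor r/2\rfloor$ and take $T,I,p$ as in Section~\ref{sec:proofA}.
Mark the points of $Y_k$ with $t\in I\cap(\pi/2+\pi\Z)$.
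By~\eqref{eq:alternation}, the function $h(x,y)=y-p(1/x)$ alternates in sign at consecutive marked points and has modulus at least $T^{-d/3}$ there.

The bounds on the Taylor coefficients give $|p'(t)|\leq8/T$ for $|t-T|\leq T/4$.
Hence $|\nabla h|\leq14T$ within distance $T^{-2}$ of a marked point.
So $h$ has constant sign within distance $\delta=T^{-d/3-2}$ of each marked point.

Divide the domain of each chart into $M=\lceil T^{1/5}\rceil$ equal intervals.
On each of them, the chart differs from a polynomial map $\widetilde\psi$ of degree less than $r$ by at most
\[
 M^{-r}\leq T^{-2d/5}\leq\delta.
\]
Suppose that the image of one interval contains $m$ marked points.
They are consecutive, because the image is a connected subset of a graph.
By the intermediate value theorem, they have preimages that occur in monotone order.
So the composition of the polynomial $x^dh(x,y)$ with $\widetilde\psi$ has at least $m-1$ sign changes.
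Its degree is at most $r(d+1)$, whence $m\leq r^2$.

If there are $N$ charts, it follows that $NMr^2\geq\sqrt T/\pi-1$.
For large $r$ this gives
\[
 N\geq T^{1/4}\geq\exp_k(d/12)\geq\exp_k(r/25).\qedhere
\]
\end{proof}

In particular, $Y_k$ has no mild parameterization, since subdividing one would give polynomially many $C^r$-charts.
The first o-minimal structure without mild parameterization was constructed by Thomas~\cite{Thomas}.
Proposition~\ref{prop:charts} shows that this failure occurs among solutions of algebraic differential equations.

\end{document}
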